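\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypotheses}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\FC}{\mathcal FC_b^\infty(X)}

\title{Functions of bounded variation on domains in Hilbert spaces: non-convex weights and non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma$ be a Gaussian measure on a separable Hilbert space and let $\nu=w\gamma$ on an open set $\Om$. We prove that the total variation of $u$ is the short-time limit of the $L^1$ norm of the gradient of $T_\Om(t)u$, where $T_\Om(t)$ is the Neumann semigroup of $\nu$. The weight only has to satisfy a first order Sobolev condition, whose critical exponent cannot be lowered. The domain may be any convex open set or, for bounded $u$ and $w$, a non-convex Lipschitz domain satisfying a boundary layer condition. A localised formula holds on every open set. In the first two cases we also prove Ledoux's formula for the perimeter, with the exact constant.
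\end{abstract}

\section*{Introduction}

This paper concerns the semigroup description of functions of bounded variation ($BV$ functions) on an open subset $\Om$ of a separable Hilbert space $X$, with respect to a weighted Gaussian measure $\nu=w\gamma=e^{-U}\gamma$. Let $D$ be the gradient along the Cameron--Martin space $H$ and let $T_\Om(t)$ be the semigroup of the form $\int_\Om|Du|^2d\nu$. We ask when the variation of $u$, defined by integration by parts, satisfies
\begin{equation}\label{DG}\tag{DG}
V_\nu(u,\Om)=\lim_{t\to0^+}\int_\Om|DT_\Om(t)u|\,d\nu .
\end{equation}

For the Euclidean heat semigroup this goes back to De Giorgi \cite{DG}, and regular Euclidean domains are treated in \cite{AMPP}. On manifolds it holds under a Kato condition on the Ricci curvature \cite{GP}. Gennaioli \cite{Gen} has recently proved it for compactly supported functions on every smooth complete weighted manifold, and has given a stochastically incomplete counterexample for other functions.

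In infinite dimension, the case $\Om=X$, $w=1$ is settled in \cite{Fuk,FH,AMMP}, and convex potentials $U$ with Lipschitz gradient are allowed in \cite{DPL}. For convex $\Om$ and $w=1$, Lunardi, Miranda and Pallara \cite{LMP} prove \eqref{DG} for restrictions of functions in $BV(X,\gamma)$ whose derivative does not charge $\partial\Om$. The intrinsic space $BV(\Om,\gamma)$ on a general open set is studied in \cite{AMM}, where the semigroup of the whole space gives only a sufficient condition for membership. The closest result to ours is due to Angiuli, Ferrari and Pallara \cite{AFP}. They state \eqref{DG} for $u\in L^2(\Om,\nu)$ when $U$ is convex and $C^2$ with $H$-Lipschitz gradient, $\Om$ is convex, and the $H$-distance $d_\Om$ from $\Om$ satisfies two conditions of second order. One of these, $d_\Om^{-2}\|D^2d_\Om^2\|\in L^2(X,\nu)$, fails for half-spaces.

These infinite dimensional proofs of \eqref{DG} differentiate the evolution equation. They therefore need information on $D^2U$ and on the curvature of $\partial\Om$. A curvature bound is likewise needed for the $L^1$ gradient contraction of the abstract Bakry--\'Emery theory \cite{Sav}. We show that \eqref{DG} needs no such information. Our assumption on the weight is
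\[
w^{1/p'}\in D^{1,q}(\Om,\gamma)\qquad\text{for some }1<p<\infty,\ q>p',
\]
so $U$ need not be convex, semiconvex or even continuous. Theorem \ref{main} gives:
\begin{enumerate}[\rm(i)]
\item formula \eqref{DG} for all $u\in L^p(\Om,\nu)$, on every convex open set;
\item formula \eqref{DG} for bounded $u$ and $w$ on a class of non-convex domains, which includes Lipschitz epigraphs and exteriors of balls;
\item a localised version of \eqref{DG} on every open set.
\end{enumerate}
The weights of \cite{AFP} satisfy our assumption for every $p>1$, so (i) contains the De Giorgi characterisation of that paper. For $p=2$ we ask that $\sqrt w\in D^{1,q}$ for some $q>2$. Proposition \ref{sharp} shows that having $\sqrt w\in D^{1,q}$ for all $q<2$ is not enough. We do not settle the endpoint $q=p'$.

The proof compares $wT_\Om(t)u$ with $S(t)(wu)$, where $S(t)$ is an unweighted Ornstein--Uhlenbeck semigroup. The difference solves an equation whose source is in divergence form and contains only first derivatives of $w$. Bakry's dimension-free bound for the Riesz transform \cite{Bak,CD} shows that its gradient vanishes as $t\to0^+$. On a non-convex domain we also cut off a boundary layer of width $\sqrt t$, and we control the error by Davies--Gaffney estimates.

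Finally, in the settings (i) and (ii) we prove that
\[
P_\nu(E,\Om)=\lim_{t\to0^+}\frac{\sqrt\pi}{2\sqrt t}\,\|T_\Om(t)\chi_E-\chi_E\|_{L^1(\Om,\nu)}
\]
for every Borel set $E$. Formulas of this type originate with Ledoux \cite{Led}; see \cite{AMP} for the whole Wiener space and \cite{BPP} for ${\rm RCD}(K,N)$ spaces with $N<\infty$. In \cite{AFP} finite perimeter is shown to imply an upper bound for this quotient, and a converse is given for a different semigroup, acting on the whole of $X$.

\section{Hypotheses and preliminaries}

Let $X$ be a real separable Hilbert space, possibly of finite dimension, and let $\gamma$ be a centred nondegenerate Gaussian measure on $X$; see \cite{Bog}. Let $(v_k)$ be an orthonormal basis of eigenvectors of the covariance, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and let $P_n$ be the orthogonal projection onto ${\rm span}\{v_1,\dots,v_n\}$. The vectors $e_k=\sqrt{\lambda_k}v_k$ form an orthonormal basis of $H$, and $H_0$ denotes their linear span. The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $H$. The Gaussian variable associated with $h\in H$ is $\hat h$. It is a continuous linear functional if $h\in H_0$.

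For $\Om\subseteq X$ open and $1<b<\infty$, the space $D^{1,b}(\Om,\gamma)$ is the domain of the closure in $L^b(\Om,\gamma)$ of $D$, initially defined on the smooth cylindrical functions $\FC$. It contains the restrictions of the bounded Lipschitz functions $\Lip_b(X)$. We write $\Lip_c(\Om)$ for the functions in $\Lip_b(X)$ whose support has positive distance from $X\setminus\Om$. Functions on $\Om$ are extended by zero when necessary. The symbol $\|\cdot\|_b$ always denotes an $L^b$ norm with respect to $\gamma$, for scalar or $H$-valued functions.

The following is assumed throughout.

\begin{hyp}\label{hw}
$\Om\subseteq X$ is open and nonempty, $1<p<\infty$, $w>0$ a.e.\ in $\Om$, and $w^{1/p'}\in D^{1,q}(\Om,\gamma)$ for some $q>p'=p/(p-1)$. We set $\nu=w\gamma$.
\end{hyp}

\begin{remark}
Hypotheses \ref{hw} hold for $w=e^{-U}$ if $U$ is bounded from below and belongs to $D^{1,q}(X,\gamma)$ with $q>p'$. They hold for every $p>1$ if $U\in\bigcap_{b<\infty}D^{1,b}(X,\gamma)$ and $e^{-U}\in L^{1+\eps}(X,\gamma)$ for some $\eps>0$. The latter class contains the potentials of \cite{AFP} and all $H$-Lipschitz potentials.
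\end{remark}

Put $a=q/p'>1$. By the chain rule, $w\in D^{1,a}(\Om,\gamma)$ and $Dw=p'w^{1/p}D(w^{1/p'})$. Define $r>1$ by $1/r=\max\{1/p+1/q,\ 1/2+1/(2a)\}$. H\"older's inequality gives
\begin{equation}\label{holder}
\|fw\|_r+\|fDw\|_r\le C\|f\|_{L^p(\Om,\nu)},\qquad \|fw\|_r\le C\|f\|_{L^2(\Om,\nu)}.
\end{equation}

\subsection{$BV$ functions and the perturbed semigroup}

For $g\in\Lip_c(\Om)$ and $h\in H$ let $\partial_h^*g=\partial_hg-g\hat h+g\,\partial_hw/w$. A \emph{test field} in an open set $W\subseteq\Om$ is a finite sum $\xi=\sum g_ie_i$ with $g_i\in\Lip_c(W)$. We set $\dive_\nu\xi=\sum\partial^*_{e_i}g_i$.

\begin{definition}
A function $u\in L^p(\Om,\nu)$ belongs to $BV(\Om,\nu)$ if there is an $H$-valued measure $D_\nu u$ on $\Om$, of finite total variation, such that
\[
\int_\Om u\,\partial_h^*g\,d\nu=-\int_\Om g\,d\langle D_\nu u,h\rangle,\qquad g\in\Lip_c(\Om),\ h\in H.
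\]
The variation $V_\nu(u,W)\in[0,\infty]$ is the supremum of $\int u\dive_\nu\xi\,d\nu$ over the test fields in $W$ with $|\xi|\le1$. The perimeter of $E$ is $P_\nu(E,\Om)=V_\nu(\chi_E,\Om)$.
\end{definition}

The integrals converge by \eqref{holder}. When $w=1$ we write $\gamma$ in place of $\nu$, and every exponent $p>1$ is allowed. Directly from the definition, $u\in BV(\Om,\nu)$ if and only if $wu\in BV(\Om,\gamma)$. In that case
\begin{equation}\label{leibniz}
D_\gamma(\eta wu)=\eta D_\nu u+uD(\eta w)\,\gamma .
\end{equation}
This holds in $\Om$ for $\eta=1$, and in $X$ for $\eta\in\Lip_c(\Om)$.

By \cite[Section 3]{AMM}, $wu\in BV(\Om,\gamma)$ if and only if $V_\gamma(wu,\Om)<\infty$. (The test functions there have bounded support, which makes no difference by a cut-off.) Since $uDw$ is integrable, it follows that $u\in BV(\Om,\nu)$ if and only if $V_\nu(u,\Om)<\infty$. In this case $V_\nu(u,W)=|D_\nu u|(W)$ by the duality formula for measures in \cite[Section 2.1]{AMM}.

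By \eqref{holder}, $V_\nu(\cdot,W)$ is lower semicontinuous in $L^p(\Om,\nu)$. The portmanteau theorem then gives the following fact.
\begin{itemize}
\item[(W)] If $u_n\to u$ in $L^p(\Om,\nu)$ and $\limsup_n|D_\nu u_n|(\Om)\le|D_\nu u|(\Om)<\infty$, then $|D_\nu u_n|\to|D_\nu u|$ in duality with $C_b(\Om)$.
\end{itemize}

The gradient on $\FC$ is closable in $L^2(\Om,\nu)$. Indeed, suppose $f_n\to0$ and $Df_n\to F$ in $L^2(\nu)$. Then $\arctan f_n\to0$ in $L^p(\nu)$ and $D\arctan f_n\to F$ in $L^2(\nu)$, and integration by parts against $\Lip_c(\Om)$ gives $F=0$. The domain $D^{1,2}(\Om,\nu)$ of the closure contains $D^{1,2a'}(\Om,\gamma)$. A bounded $f\in D^{1,2}(\Om,\nu)$ is a limit of uniformly bounded cylindrical functions, so \eqref{holder} gives
\begin{equation}\label{product}
wf\in D^{1,r}(\Om,\gamma),\qquad D(wf)=wDf+fDw .
\end{equation}
By truncation, $D_\nu f=Df\,\nu$ for every $f\in D^{1,2}(\Om,\nu)\cap L^p(\Om,\nu)$.

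Let $L_\Om$ and $T_\Om(t)$ be the generator and the semigroup of the Dirichlet form $\int_\Om|Df|^2d\nu$ on $D^{1,2}(\Om,\nu)$. We often write $f_t=T_\Om(t)f$. This is a symmetric Markov semigroup preserving constants. Hence it is bounded analytic in $L^b(\Om,\nu)$ for $1<b<\infty$, see \cite{Ste}. By this fact and the spectral theorem,
\begin{equation}\label{analytic}
\sup_{0<s\le t}\Big(\|f_s-f\|_{L^b(\nu)}+s\|\partial_sf_s\|_{L^b(\nu)}\Big)\le C_b\|f\|_{L^b(\nu)},\qquad
\sqrt t\,\|Df_t\|_{L^2(\nu)}\le\|f\|_{L^2(\nu)},
\end{equation}
and for fixed $f$ both left-hand sides vanish as $t\to0^+$. The spectral theorem also gives
\begin{equation}\label{smooth}
\|Dg_t-Dg\|_{L^2(\nu)}+t^{-1/2}\|g_t-g\|_{L^2(\nu)}\to0\quad\text{as }t\to0^+,\qquad g\in D^{1,2}(\Om,\nu).
\end{equation}
We shall need the following form of the Davies--Gaffney estimate \cite{Dav}.

\begin{lemma}\label{gaffney}
Let $\psi\in\Lip_b(X)$ with $|D\psi|\le\kappa$, and let $f\in L^2(\Om,\nu)$. Then
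\[
\int_\Om e^{2\psi}\Big(f_t^2+t|Df_t|^2+\frac{t^2}2(\partial_tf_t)^2\Big)d\nu\le e^{4\kappa^2t}\int_\Om e^{2\psi}f^2d\nu .
\]
\end{lemma}

\begin{proof}
Let $y_0,y_1,y_2$ be the integrals of $f_t^2$, $|Df_t|^2$, $(\partial_tf_t)^2$ against $e^{2\psi}\nu$. Testing the equation with $e^{2\psi}f_t$ and with $e^{2\psi}\partial_tf_t$ gives
\[
y_j'\le-2y_{j+1}+4\kappa\sqrt{y_jy_{j+1}}\le-y_{j+1}+4\kappa^2y_j,\qquad j=0,1.
\]
The case $j=0$ applied to $\partial_tf_t$ gives $y_2'\le4\kappa^2y_2$. Thus $y=y_0+ty_1+t^2y_2/2$ satisfies $y'\le4\kappa^2y$, and $y(0^+)=\int e^{2\psi}f^2d\nu$.
\end{proof}

\subsection{The unweighted semigroup on convex sets}

In this subsection $O\subseteq X$ is any nonempty convex open set. We denote by $S(t)$ and $A$ the semigroup and the generator corresponding to $O$ and $w=1$. All norms are taken on $O$.

\begin{proposition}\label{ref}
Let $1<b<\infty$ and $\lambda,t>0$.
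\begin{enumerate}[\rm(i)]
\item $(\lambda-A)^{-1/2}$ and $S(t)$ map $L^b(O,\gamma)$ into $D^{1,b}(O,\gamma)$. With $R_\lambda=D(\lambda-A)^{-1/2}$,
\[
\|R_\lambda f\|_b\le C_b\|f\|_b,\qquad\|DS(t)f\|_b\le C_bt^{-1/2}\|f\|_b .
\]
\item $\|DS(t)f\|_1\le\|Df\|_1$ for $f\in D^{1,b}(O,\gamma)$.
\item $\|DS(t)f\|_\infty\le(\pi t)^{-1/2}\|f\|_\infty$ for bounded $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Psi$ be smooth and convex on $\R^d$, let $\mathcal L=\Delta-\nabla\Psi\cdot\nabla$ and $Q_t=e^{t\mathcal L}$. We use three known facts.
\begin{itemize}
\item The norm of $\nabla(\lambda-\mathcal L)^{-1/2}$ in $L^b(e^{-\Psi}dx)$ is bounded by a constant depending only on $b$; see \cite{Bak,CD}.
\item $|\nabla Q_tf|\le Q_t|\nabla f|$; see \cite{BGL}.
\item $\sqrt{2t}\,|\nabla Q_tf|\le\mathcal I(Q_tf)$ for $0\le f\le1$, where $\mathcal I\le(2\pi)^{-1/2}$ is the Gaussian isoperimetric profile; see \cite{BL,BGL}. Hence $|\nabla Q_tf|\le(\pi t)^{-1/2}$ if $|f|\le1$.
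\end{itemize}

We transfer them to $O$ by penalisation, in the spirit of \cite{AFP0}. Write $\overline O=\bigcap_j\{\ell_j\le c_j\}$ with countably many $\ell_j\in X^*$. Let $\zeta$ be smooth, convex and Lipschitz on $\R$, zero on $(-\infty,0]$ and positive elsewhere. Set
\[
\gamma_n=\exp\Big(-n\sum_{j\le n}\zeta(\ell_j-c_j)\Big)\gamma .
\]
Then $\gamma_n=\gamma$ on $O$. Moreover $\gamma_n(X\setminus O)\to0$, because $\gamma(\partial O)=0$, see \cite{CLMN}. Let $S_n(t)$ and $A_n$ correspond to $(X,\gamma_n)$, and fix $f\in\FC$. Since $f$ and the density of $\gamma_n$ depend on finitely many variables, the three facts apply to $S_n(t)f$. In particular $S_n(t)f$ is cylindrical, $|S_n(t)f|\le\sup|f|$ and $|DS_n(t)f|\le\sup|Df|$.

The function $z_n=\lambda(\lambda-A_n)^{-1}f$ minimises $\int_X(|Dz|^2+\lambda(z-f)^2)d\gamma_n$. Comparison with cylindrical competitors shows that $(z_n|_O)$ is a minimising sequence for the same functional on $(O,\gamma)$. Hence $z_n|_O\to\lambda(\lambda-A)^{-1}f$ in $L^2(O,\gamma)$.

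For $g\in L^2(O,\gamma)$, the functions $t\mapsto\int_OgS_n(t)f\,d\gamma$ are uniformly bounded. They are equicontinuous, since $\|S_n(t)f-S_n(s)f\|_{L^2(\gamma_n)}\le|t-s|^{1/2}\sup|Df|$. Their Laplace transforms converge to that of $\int_OgS(t)f\,d\gamma$, so they converge pointwise to this function. With the gradient bound, we obtain $S_n(t)f\rightharpoonup S(t)f$ in $D^{1,b}(O,\gamma)$. Integrating against $(\pi t)^{-1/2}e^{-\lambda t}dt$ gives the same convergence for $(\lambda-A_n)^{-1/2}f$.

Weak lower semicontinuity now yields (ii), (iii) and the bound on $R_\lambda$ for cylindrical $f$, with $\sup_X|f|$ on the right of (iii). The general case follows by approximation. Finally, analyticity gives $\|(t^{-1}-A)^{1/2}S(t)f\|_b\le C_bt^{-1/2}\|f\|_b$, and applying $R_{1/t}$ completes (i).
\end{proof}

Let $\Lambda(t)$ be the adjoint of $DS(t)$. On test fields, $\Lambda(t)\xi=-S(t)\dive_\gamma\xi$. Since $\Lambda(t)=S(t/2)\Lambda(t/2)$, Proposition \ref{ref} gives
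\[
\|\Lambda(t)F\|_1\le\frac{\|F\|_1}{\sqrt{\pi t}},\qquad \sqrt t\,\|\Lambda(t)F\|_b+t\|D\Lambda(t)F\|_b\le C_b\|F\|_b .
\]
For a time-dependent field $F$ we set $I_tF=\int_0^t\Lambda(t-s)F(s)\,ds$. Thus
\begin{equation}\label{I1}
\|I_tF\|_1\le2\sqrt{t/\pi}\,\sup_{s\le t}\|F(s)\|_1 .
\end{equation}

\begin{lemma}\label{maxreg}
Let $1<b<\infty$, and let $F\in C^1((0,t];L^b(O,\gamma;H))$ satisfy
\[
[F]_{b,t}:=\sup_{0<s\le t}\big(\|F(s)\|_b+s\|F'(s)\|_b\big)<\infty .
\]
Then $I_tF\in D^{1,b}(O,\gamma)$, $\|DI_tF\|_b\le C_b[F]_{b,t}$, and
\begin{equation}\label{improper}
DI_tF=\lim_{\eps\to0^+}\int_0^{t-\eps}D\Lambda(t-s)F(s)\,ds\quad\text{in }L^b .
\end{equation}
If $F_0$ is independent of time, then as $t\to0^+$ we have $\|DI_tF_0\|_b\to0$ for $F_0\in L^b$, and $\|I_tF_0\|_1=o(\sqrt t)$ for $F_0\in L^1$.
\end{lemma}

\begin{proof}
Let $\lambda=1/t$ and
\[
B=(\lambda-A)\int_0^tS(\tau)d\tau=\lambda\int_0^tS(\tau)d\tau+{\rm Id}-S(t).
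\]
The operator $B$ is symmetric and has norm at most $3$ in every $L^b$. We have $D\int_0^tS(\tau)d\tau=R_\lambda B(\lambda-A)^{-1/2}$. Taking adjoints gives $I_tF_0=(\lambda-A)^{-1/2}BR_\lambda^*F_0$. Therefore $DI_tF_0=R_\lambda BR_\lambda^*F_0$, and $\|DI_tF_0\|_b\le C_b\|F_0\|_b$.

For a test field $\xi$ we have $\|DI_t\xi\|_b=O(\sqrt t)$ and $\|I_t\xi\|_1=O(t)$. Density and \eqref{I1} give the last assertion of the lemma.

For general $F$ we have $\|F(s)-F(t)\|_b\le[F]_{b,t}\log(t/s)$, and $\int_0^t(t-s)^{-1}\log(t/s)\,ds=\pi^2/6$. Hence, with $F_0=F(t)$,
\[
DI_tF=DI_tF_0+\int_0^tD\Lambda(t-s)(F(s)-F_0)\,ds,
\]
where the integral converges absolutely. This gives the estimate. It also gives \eqref{improper}, since $DI_\eps F_0\to0$.
\end{proof}

\begin{proposition}\label{gaussBV}
Let $v\in BV(O,\gamma)\cap L^b(O,\gamma)$ with $b>1$, and let $\Xi\in L^1(O,\gamma;H)$. Put $m=|D_\gamma v+\Xi\gamma|(O)$. There is a function $\omega_\Xi(t)$, independent of $v$ and vanishing as $t\to0^+$, such that:
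\begin{enumerate}[\rm(i)]
\item if $O=X$, then $\|DS(t)v+\Xi\|_1\le m+\omega_\Xi(t)$;
\item $\limsup_{t\to0^+}\|DS(t)v+\Xi\|_1\le m$;
\item $\|S(t)v-v\|_1\le2\sqrt{t/\pi}\,(m+\omega_\Xi(t))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For smooth cylindrical fields $\xi$, Mehler's formula gives $S(t)\dive_\gamma\xi=e^{-t}\dive_\gamma S(t)\xi$, with $S(t)$ acting on components. By duality, $\|DS(t)v+e^{-t}S(t)\Xi\|_1\le m$. It remains to note that $e^{-t}S(t)\Xi\to\Xi$ in $L^1$.

(ii) {\bf Step 1.} We claim that $\|DS(t)v\|_1\le|D_\gamma v|(O)$. We contract $O$ in finitely many directions, adapting a device used by Hino \cite{Hino} for Sobolev functions. Fix a ball $B(x_0,\rho)\subseteq O$. For $0<\eps<1$ set
\[
\tau(x)=x-\eps P_n(x-x_0),\qquad
\theta_n(x)=\min\big\{1,\ (2-2\rho^{-1}\|({\rm Id}-P_n)(x-x_0)\|_X)^+\big\}.
\]
Then $\theta_n\to1$ pointwise and $|D\theta_n|\le2\sqrt{\lambda_{n+1}}/\rho\to0$. (In finite dimension take $n=\dim X$ and $\theta_n=1$.) We have
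\[
\tau(x)=(1-\eps)x+\eps\big(x_0+({\rm Id}-P_n)(x-x_0)\big).
\]
By convexity, $\tau$ therefore maps $O\cap\{\theta_n>0\}$ into the closed set $Z=\{z:B(z,\eps\rho)\subseteq O\}$. Maximising the ratio of two Gaussian densities in $\R^n$ gives
\[
\gamma\circ\tau^{-1}\le c\,\gamma,\qquad c=(1-\eps)^{-n}\exp\frac{\eps|P_nx_0|^2}{4-2\eps}.
\]
For fixed $n$, as $\eps\to0^+$ we have $c\to1$, and hence $v\circ\tau\to v$ in $L^b$.

Choose $\eta\in\Lip_c(O)$ equal to $1$ near $Z$. By (i) with $\Xi=0$, there are $f_k\in\FC$ with $f_k\to\eta v$ in $L^b(X,\gamma)$ and $\int_X|Df_k|d\gamma\to|D_\gamma(\eta v)|(X)$. By (W),
\[
\limsup_k\int_Z|Df_k|\,d\gamma\le|D_\gamma(\eta v)|(Z)\le|D_\gamma v|(O).
\]
The bounded Lipschitz functions $g_k=\theta_n\,(f_k\circ\tau)$ converge to $\theta_n\,(v\circ\tau)$ in $L^b(O,\gamma)$. Moreover $|D(f_k\circ\tau)|\le|Df_k|\circ\tau$. By Proposition \ref{ref}(i) and (ii),
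\[
\|DS(t)(\theta_n\,(v\circ\tau))\|_1\le\limsup_k\|Dg_k\|_1\le c\,|D_\gamma v|(O)+c\,\|D\theta_n\|_\infty\|v\|_1 .
\]
Letting $\eps\to0^+$ and then $n\to\infty$ proves the claim.

{\bf Step 2.} Let $h\in H_0$. Apply Step 1 and (W) to $v+\hat h$, and note that $DS(t)\hat h\to h$ in $L^2$ by \eqref{smooth}. It follows that $|DS(t)v+h|\gamma\to|D_\gamma v+h\gamma|$ in duality with $C_b(O)$.

Given $\eps>0$, there are a finite continuous partition of unity $(\phi_j)$ on $O$ and vectors $h_j\in H_0$ such that $\sum_j\int\phi_j|\Xi-h_j|d\gamma<\eps$. To obtain them, approximate $\Xi$ by a test field and pull back a fine partition of unity of its range. Then
\[
\limsup_{t\to0^+}\|DS(t)v+\Xi\|_1\le\eps+\sum_j\int_O\phi_j\,d|D_\gamma v+h_j\gamma|\le m+2\eps .
\]

(iii) For $f\in D^{1,b}(O,\gamma)$, duality gives $f-S(t)f=I_t(Df)$. By \eqref{I1},
\[
\|S(t)f-f\|_1\le2\sqrt{t/\pi}\,\|Df+\Xi\|_1+\|I_t\Xi\|_1 .
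\]
Take $f=S(\eps)v$ and let $\eps\to0^+$, using (ii). The last term is $o(\sqrt t)$ by Lemma \ref{maxreg}.
\end{proof}

\section{De Giorgi's formula without convexity}

The goal of this section is Theorem \ref{main}. We first express $wT_\Om(t)$ through the semigroup $S(t)$ of a convex set $O$, in two situations:
\begin{enumerate}[\rm(a)]
\item $\Om$ is convex, $O=\Om$ and $\eta=1$;
\item $\Om$ is any open set, $O=X$ and $\eta\in\Lip_c(\Om)$.
\end{enumerate}

\begin{proposition}\label{duhamel}
In both situations, let $u$ be bounded, $u_s=T_\Om(s)u$ and $F(s)=u_sD(\eta w)$. Then
\begin{equation}\label{rep}
\eta wu_t=S(t)(\eta wu)+I_tF-\int_0^tS(t-s)\big(w\langle Du_s,D\eta\rangle\big)ds .
\end{equation}
\end{proposition}

\begin{proof}
Let $g$ be bounded on $O$, and let $\phi_s=S(t-s)g$ for $0<s<t$. For every $b<\infty$ we have $\phi_s\in D^{1,b}(O,\gamma)$, and $s\mapsto\phi_s$ is $C^1$ in $L^b(O,\gamma)$. In particular $\eta\phi_s\in D^{1,2}(\Om,\nu)$. By \eqref{product}, $\eta wu_s\in D^{1,r}(O,\gamma)$. Therefore
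\begin{align*}
\frac d{ds}\int_O\eta wu_s\phi_s\,d\gamma
&=-\int_\Om\langle Du_s,D(\eta\phi_s)\rangle d\nu+\int_O\langle D(\eta wu_s),D\phi_s\rangle d\gamma\\
&=\int_O\langle F(s),D\phi_s\rangle d\gamma-\int_O\phi_s\,w\langle Du_s,D\eta\rangle d\gamma .
\end{align*}
The right-hand side is $O((t-s)^{-1/2}+s^{-1/2})$. Integration over $(0,t)$ gives \eqref{rep} tested against $g$.
\end{proof}

The next statement replaces the commutation formulas of \cite{DPL,AFP}.

\begin{corollary}\label{comm}
In situation {\rm(a)}, $DT_\Om(t)$ extends to a bounded operator from $L^p(\Om,\nu)$ to $L^1(\Om,\nu;H)$, and $D_\nu T_\Om(t)u=(DT_\Om(t)u)\nu$. Let $u\in L^p(\Om,\nu)$, and in situation {\rm(b)} assume also $u\in L^2(\Om,\nu)$. Then
\[
\lim_{t\to0^+}\big\|\eta wDT_\Om(t)u-DS(t)(\eta wu)+uD(\eta w)\big\|_{L^1(O,\gamma)}=0 .
\]
\end{corollary}

\begin{proof}
For bounded $u$, differentiating \eqref{rep} gives
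\begin{equation}\label{drep}
\eta wDu_t=DS(t)(\eta wu)-F(t)+DI_tF-\int_0^tDS(t-s)\big(w\langle Du_s,D\eta\rangle\big)ds .
\end{equation}
By \eqref{holder} and \eqref{analytic}, $[F]_{r,t}\le C\|u\|_{L^p(\nu)}$. So the first three terms on the right are continuous from $L^p(\nu)$ to $L^r(\gamma)$. The last term is absent in situation (a). In situation (b) its $L^r$ norm is at most
\[
C\int_0^t(t-s)^{-1/2}\|Du_s\|_{L^2(\nu)}ds\le C\pi\sup_{s\le t}\sqrt s\,\|Du_s\|_{L^2(\nu)}.
\]
This is bounded by $C\pi\|u\|_{L^2(\nu)}$ and vanishes as $t\to0^+$. By density we obtain the first assertion, and \eqref{drep} holds for all $u$ in the statement.

Finally, $[F-F(0)]_{r,t}\to0$, again by \eqref{holder} and \eqref{analytic}. Hence $F(t)\to uD(\eta w)$ in $L^r$, and $DI_tF\to0$ in $L^r$ by Lemma \ref{maxreg}.
\end{proof}

To reach the boundary of a non-convex domain we let $\eta$ depend on $t$. This requires some control of the boundary layer.

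\begin{hyp}\label{hd}
The weight $w$ is bounded, and $\Om=\{G>0\}$ for a function $G\in\Lip_b(X)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Let $\Sigma_\delta=\{0<G<\delta\}$. The measures $\mu_\delta=\delta^{-1}\chi_{\Sigma_\delta}\gamma$, $\delta>0$, are uniformly bounded and uniformly tight.
\item Every point of $\partial\Om$ is the centre of an open ball $B$ for which there are $c>0$ and $h\in H_0$, $|h|=1$, such that $G(x+sh)\ge G(x)+cs$ whenever $s>0$ and $x,x+sh\in B$.
\end{enumerate}
\end{hyp}

\begin{remark}
Let $h\in H_0$ with $|h|=1$, and let $\varphi$ be any Lipschitz function on $Y=\ker\hat h$. The epigraph $\{y+sh:y\in Y,\ s>\varphi(y)\}$ satisfies (i) and (ii), with $G=s-\varphi(y)$ truncated at $\pm1$. Indeed, the marginal of $\mu_\delta$ on $Y$ is dominated by that of $\gamma$.

The exterior of a closed ball satisfies them as well, with $G=\|x-x_0\|_X-R$ truncated at $\pm1$. If $\dim X\ge2$, the variable $\|P_2(x-x_0)\|_X^2$ has a bounded density. So the marginal of $\mu_\delta$ on $\ker P_2$ is dominated by a multiple of that of $\gamma$, and (i) follows because $\Sigma_1$ is bounded. Spherical shells are treated in the same way.
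\end{remark}

We have $\delta^{-1}e^{-2G/\delta}\chi_\Om\gamma=\int_0^\infty2se^{-2s}\mu_{s\delta}\,ds$. So Hypotheses \ref{hd}(i) imply that
\begin{equation}\label{layer}
\text{the measures }\ \delta^{-1}e^{-2G/\delta}\chi_\Om\gamma,\ \delta>0,\ \text{ are uniformly bounded and uniformly tight.}
\end{equation}
We set
\[
\eta_\delta=\min\{1,(2G/\delta-1)^+\}\in\Lip_c(\Om),\qquad
N_\delta(f)=\Big(\frac1\delta\int_\Om f^2e^{-2G/\delta}d\nu\Big)^{1/2}.
\]

\begin{proposition}\label{boundary}
Assume Hypotheses $\ref{hw}$ and $\ref{hd}$, let $O=X$ and put $\delta=\sqrt t$. There is a constant $C$ such that for every bounded $f$, as $t\to0^+$,
\begin{align}
\big\|wDf_t-DS(t)(\eta_\delta wf)+fDw\big\|_{L^1(\Om,\gamma)}&\le CN_\delta(f)+o(1),\label{b1}\\
t^{-1/2}\big\|w(f_t-f)-(S(t)-{\rm Id})(\eta_\delta wf)\big\|_{L^1(\Om,\gamma)}&\le CN_\delta(f)+o(1).\label{b2}
\end{align}
\end{proposition}

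\begin{proof}
Write $\eta=\eta_\delta$ and $N=N_\delta(f)$. Set
\[
F(s)=\eta f_sDw,\qquad\Phi(s)=wf_sD\eta,\qquad\phi(s)=w\langle Df_s,D\eta\rangle .
\]
Formula \eqref{rep} reads
\begin{equation}\label{split}
\eta wf_t=S(t)(\eta wf)+I_tF+z,\qquad z=I_t\Phi-\int_0^tS(t-s)\phi(s)\,ds .
\end{equation}
Since $\eta_\delta\to1$ in $\Om$, \eqref{holder} and \eqref{analytic} give $[F-fDw]_{r,t}\to0$. By Lemma \ref{maxreg} and \eqref{I1},
\begin{equation}\label{interior}
\|F(t)-fDw\|_1+\|DI_tF\|_1+t^{-1/2}\|I_tF\|_1\to0 .
\end{equation}

{\bf Step 1: estimates in the layer.} Apply Lemma \ref{gaffney} with $\psi=-G/\delta$. For $s\le t$ it gives
\[
\int_{\Sigma_\delta}\big(f_s^2+s|Df_s|^2+s^2(\partial_sf_s)^2\big)d\nu\le C\delta N^2 .
\]
The weight is bounded, $|D\eta|\le C/\delta$, and $\Phi,\phi$ vanish outside $\Sigma_\delta$. Hence
\begin{equation}\label{sources}
[\Phi]_{2,t}+\sup_{s\le t}\sqrt s\,\|\phi(s)\|_2\le CN/\sqrt\delta .
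\end{equation}
Since $\gamma(\Sigma_\delta)\le C\delta$, the Cauchy--Schwarz inequality also yields
\begin{equation}\label{l1}
\sup_{s\le t}\big(\|\Phi(s)\|_1+\sqrt s\,\|\phi(s)\|_1\big)+\|(1-\eta)wDf_t\|_1+\frac{\|(1-\eta)w(f_t-f)\|_1}{\delta}\le CN .
\end{equation}
In particular $\|z\|_1\le C\sqrt t\,N$ by \eqref{I1}. Now \eqref{b2} follows from \eqref{split}, \eqref{interior} and \eqref{l1}.

Differentiating \eqref{split}, we see that the function on the left of \eqref{b1} equals
\[
(1-\eta)wDf_t-\Phi(t)+(fDw-F(t))+DI_tF+Dz .
\]
It remains to prove that $\|Dz\|_{L^1(\Om,\gamma)}\le CN$.

{\bf Step 2: the gradient of $z$.} By \eqref{sources}, Lemma \ref{maxreg} and Proposition \ref{ref}(i), we have $\|Dz\|_2\le CN/\sqrt\delta$. Hence $\int_{\Sigma_{2\delta}}|Dz|d\gamma\le CN$.

Let $W=\{G\ge2\delta\}$. For $0<\tau\le t$ put $\psi=(G-\delta)^+/\sqrt\tau$. Lemma \ref{gaffney}, applied to $S$, gives
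\[
\|e^{\pm\psi}DS(\sigma)g\|_2\le C\sigma^{-1/2}\|e^{\pm\psi}g\|_2,\qquad0<\sigma\le\tau .
\]
By duality the same bound holds for $\Lambda(\sigma)$. Since $\psi=0$ on $\Sigma_\delta$ and $D\Lambda(\tau)=DS(\tau/2)\Lambda(\tau/2)$, we get
\[
\|e^\psi D\Lambda(\tau)\Phi(s)\|_2\le\frac C\tau\|\Phi(s)\|_2,\qquad
\|e^\psi DS(\tau)\phi(s)\|_2\le\frac C{\sqrt\tau}\|\phi(s)\|_2 .
\]
On $W$ we have $\psi\ge\delta/(2\sqrt\tau)+G/(4\delta)$. By \eqref{layer}, therefore,
\[
\|e^{-\psi}\|_{L^2(W,\gamma)}\le C\sqrt\delta\,e^{-\delta/(2\sqrt\tau)} .
\]
Combining these bounds with \eqref{improper} and \eqref{sources}, we obtain
\[
\int_W|Dz|\,d\gamma\le CN\int_0^t\Big(\frac{e^{-\sqrt t/(2\sqrt\tau)}}{\tau}+\frac1{\sqrt{\tau(t-\tau)}}\Big)d\tau .
\]
The last integral is finite and independent of $t$.
\end{proof}

The error $N_\delta$ can be made small by subtracting a Lipschitz function with nearly the same boundary values.

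\begin{lemma}\label{trace}
Assume Hypotheses $\ref{hw}$ and $\ref{hd}$, and let $u\in BV(\Om,\nu)$ be bounded. For every $\eps>0$ there is $g\in\Lip_b(X)$ such that $\limsup_{\delta\to0^+}N_\delta(u-g)\le\eps$.
\end{lemma}

\begin{proof}
We may assume $|u|\le1$. By \eqref{leibniz} and Hypotheses \ref{hd}(i), the Gaussian variations in $X$ of $\eta_\delta wu$ and $\eta_\delta w$ are bounded uniformly in $\delta$. Hence the zero extensions of $wu$ and $w$ belong to $BV(X,\gamma)$.

Let $B,c,h$ be as in Hypotheses \ref{hd}(ii). Write $x=y+sh$ with $y\in Y=\ker\hat h$, so that $\gamma$ is the product of a measure $\gamma_Y$ and the standard Gaussian measure on $\R$. The set $J_y=\{s:y+sh\in B\cap\Om\}$ is an interval. If it is nonempty, with left endpoint $s_y$, then $G(y+sh)\ge c(s-s_y)$ on $J_y$.

Almost every one-dimensional section of a function in $BV(X,\gamma)$ in the direction $h$ belongs to $BV_{\rm loc}(\R)$; see \cite[Section 3]{AMMP} and \cite[Section 4]{AMM}. So for a.e.\ $y$ with $J_y\ne\emptyset$, the sections of $wu$ and $w$ have essential right limits at $s_y$. These limits are measurable in $y$, being limits of averages. Let $\theta(y)$ be their ratio, and let $\theta(y)=0$ if the limit of $w$ is zero or $J_y=\emptyset$. Then $|\theta|\le1$, and $w|u-\theta(y)|^2$ has essential limit $0$ as $s\downarrow s_y$.

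Let $g_B\in\Lip_b(Y)$ with $|g_B|\le1$, regarded as a function on $X$. We use $|u-g_B|^2\le2|u-\theta|^2+2|\theta-g_B|^2$ and $e^{-2G/\delta}\le e^{-2c(s-s_y)/\delta}$. Dominated convergence gives
\begin{equation}\label{localtrace}
\limsup_{\delta\to0^+}\frac1\delta\int_{B\cap\Om}|u-g_B|^2e^{-2G/\delta}d\nu\le\frac{\|w\|_\infty}c\int_Y|\theta-g_B|^2d\gamma_Y .
\end{equation}
The right-hand side can be made arbitrarily small.

By \eqref{layer} there is a compact set $K\subseteq\overline\Om$ with $N_\delta(\chi_{\Om\setminus K})^2\le\eps^2/8$ for all $\delta$. Choose finitely many balls $B_j$ as above such that the union $W$ of the concentric balls of half radius covers $K\cap\partial\Om$. Choose Lipschitz functions $\phi_j\ge0$ vanishing outside $B_j$, with $\sum\phi_j\le1$ and with equality on $W$. Choose $g_{B_j}$ so that the right-hand sides of \eqref{localtrace} add up to at most $\eps^2/2$, and put $g=\sum\phi_jg_{B_j}$.

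On $W$ we have $|u-g|^2\le\sum\phi_j|u-g_{B_j}|^2$. On the compact set $K\setminus W\subset\Om$ the function $G$ has a positive minimum, so this set does not contribute in the limit. Outside $K$ we use $|u-g|\le2$. Altogether, $\limsup N_\delta(u-g)^2\le\eps^2$.
\end{proof}

We can now prove the characterisation.

\begin{theorem}\label{main}
Assume Hypotheses $\ref{hw}$ and let $u\in L^p(\Om,\nu)$.
\begin{enumerate}[\rm(i)]
\item If $\Om$ is convex, then
\begin{equation}\label{formula}
\lim_{t\to0^+}\int_\Om|DT_\Om(t)u|\,d\nu=V_\nu(u,\Om)\quad\text{in }[0,\infty].
\end{equation}
In particular the limit is finite if and only if $u\in BV(\Om,\nu)$, and it then equals $|D_\nu u|(\Om)$.
\item The same holds if Hypotheses $\ref{hd}$ are satisfied and $u$ is bounded.
\item Let $\Om$ be any open set and suppose also that $u\in L^2(\Om,\nu)$. Then
\[
V_\nu(u,\Om)=\sup\Big\{\liminf_{t\to0^+}\int_\Om\eta|DT_\Om(t)u|\,d\nu\ :\ \eta\in\Lip_c(\Om),\ 0\le\eta\le1\Big\}.
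\]
If $u\in BV(\Om,\nu)$, then $\int_\Om\eta|DT_\Om(t)u|\,d\nu\to\int_\Om\eta\,d|D_\nu u|$ for each such $\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $u_t\to u$ in $L^p(\Om,\nu)$, lower semicontinuity gives
\begin{equation}\label{lsc}
V_\nu(u,W)\le\liminf_{t\to0^+}\int_W|Du_t|\,d\nu\qquad\text{for every open }W\subseteq\Om .
\end{equation}
In (i) and (ii) it therefore suffices to prove the upper bound for $u\in BV(\Om,\nu)$.

(i) Apply Corollary \ref{comm} in situation (a), and then Proposition \ref{gaussBV}(ii) with $v=wu$ and $\Xi=-uDw$. By \eqref{leibniz},
\[
\limsup_{t\to0^+}\int_\Om|Du_t|\,d\nu=\limsup_{t\to0^+}\|DS(t)(wu)-uDw\|_1\le|D_\nu u|(\Om).
\]

(ii) Take $g$ from Lemma \ref{trace}. Put $f=u-g$ and $\Xi=(wDg-fDw)\chi_\Om$. By \eqref{leibniz},
\[
D_\gamma(\eta_\delta wf)+\Xi\gamma=\eta_\delta D_\nu u+\big((1-\eta_\delta)\Xi+wfD\eta_\delta\big)\gamma .
\]
Consequently, as $\delta\to0^+$,
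\begin{equation}\label{cutvar}
|D_\gamma(\eta_\delta wf)+\Xi\gamma|(X)\le|D_\nu u|(\Om)+CN_\delta(f)+o(1).
\end{equation}
Let $\delta=\sqrt t$. We use \eqref{smooth}, then \eqref{b1}, and then Proposition \ref{gaussBV}(i) with \eqref{cutvar}:
\begin{align*}
\int_\Om|Du_t|\,d\nu&\le\|wDf_t+wDg\|_{L^1(\Om,\gamma)}+o(1)\\
&\le\|DS(t)(\eta_\delta wf)+\Xi\|_{L^1(X,\gamma)}+CN_\delta(f)+o(1)\\
&\le|D_\nu u|(\Om)+CN_\delta(f)+o(1).
\end{align*}
The upper limit is thus at most $|D_\nu u|(\Om)+C\eps$, with $C$ independent of $\eps$.

(iii) Let $u\in BV(\Om,\nu)$. Apply Corollary \ref{comm} in situation (b), and Proposition \ref{gaussBV} with $v=\eta wu$ and $\Xi=-uD(\eta w)$. This gives $\limsup\int\eta|Du_t|d\nu\le\int\eta\,d|D_\nu u|$. The opposite inequality follows from \eqref{lsc} on the sets $\{\eta>s\}$ and Fatou's lemma. The formula for $V_\nu(u,\Om)$ follows in this case.

If $u\notin BV(\Om,\nu)$, the supremum is infinite by \eqref{lsc}. Indeed, every test field in $\Om$ is a test field in the interior of $\{\eta=1\}$ for a suitable $\eta$.
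\end{proof}

\begin{remark}
Proposition \ref{boundary} uses Hypotheses \ref{hd} only through the boundedness of $w$ and the estimate $\gamma(\Sigma_\delta)\le C\delta$. Under these two conditions alone, the proof of (ii) with $g=0$ gives
\[
\limsup_{t\to0^+}\int_\Om|DT_\Om(t)u|\,d\nu\le V_\nu(u,\Om)+C\|u\|_\infty .
\]
So finiteness of this upper limit still characterises the bounded $BV$ functions. The equality \eqref{formula}, however, can fail without Hypotheses \ref{hd}(ii). For $\Om=\R\setminus\{0\}$ and $w=1$, $T_\Om(t)$ is the Ornstein--Uhlenbeck semigroup of the whole line, whereas $\chi_{(0,\infty)}$ has zero variation in $\Om$.
\end{remark}

We end the section by showing that the threshold $p'$ in Hypotheses \ref{hw} cannot be lowered.

\begin{proposition}\label{sharp}
Let $p\ge2$, $X=\Om=\R$, and let $\gamma$ be the standard Gaussian measure. There are a locally Lipschitz weight $0<w\le1$ and a function $u\in L^p(\R,\nu)$ with the following properties: $w^{1/p'}\in D^{1,q}(\R,\gamma)$ for every $1<q<p'$; the measure $D_\nu u$, defined with compactly supported test functions, is finite; and
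\[
\limsup_{t\to0^+}\int_\R|DT_\Om(t)u|\,d\nu=\infty .
\]
\end{proposition}

\begin{proof}
For $k\ge2$ let
\[
a_k=e^{-k^2/2},\qquad\ell_k=k^{-p-2}a_k^{p-1},\qquad\rho_k(y)=\min\big\{1,\ k^{-3}+k^4\big||y|-1\big|\big\}.
\]
Set $w(k+\ell_ky)=\rho_k(y)$ for $|y|\le2$, and $w=1$ elsewhere. Let
\[
u=\sum_{k\ge2}\frac k{a_k}\,\chi_{(k-\ell_k,k+\ell_k)} .
\]
Both $\int|u|^pd\nu$ and $|D_\nu u|(\R)$ are at most $C\sum k^{-2}$. For $0<\alpha<1$ and $1<q<p'$,
\[
\int|(w^\alpha)'|^qd\gamma\le C\sum_kk^{7q}a_k\ell_k^{1-q}<\infty,
\]
because $(p-1)(q-1)<1$. This proves the assertion on $w$. It also shows that Hypotheses \ref{hw} hold with any exponent larger than $p$, so $T_\Om(t)$ is well defined.

Suppose that the upper limit is finite. Since $u\in L^2(\nu)$, \eqref{analytic} then gives $\sup_{t>0}\|Du_t\|_{L^1(\nu)}<\infty$. Hence the functions $z^\lambda=\lambda(\lambda-L_\Om)^{-1}u$ have gradients bounded in $L^1(\nu)$. For $|y|<2$ and $\lambda=\ell_k^{-2}$ put
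\[
z_k(y)=\frac{a_k}k\,z^\lambda(k+\ell_ky),\qquad m_k(y)=\rho_k(y)e^{-k\ell_ky-\ell_k^2y^2/2},\qquad j_k=m_kz_k' .
\]
Then
\[
j_k'=m_k(z_k-\chi_{(-1,1)}),\qquad\int_{-2}^2|j_k|\,dy\le\frac Ck .
\]
Moreover $m_k\to1$ boundedly a.e., and $\int_{-2}^2m_k^{-1}dy\le C$.

Let $M_k=\sup|j_k|$. The oscillation of $z_k$ is at most $CM_k$, and integrating the equation then gives $|z_k|\le C(1+M_k)$. Thus the functions $j_k/(1+M_k)$ are equi-Lipschitz. They tend to $0$ in $L^1$, hence uniformly, and so $M_k\to0$. Along a subsequence $z_k$ therefore converges uniformly to a constant $c$. Passing to the limit in the equation gives $c=\chi_{(-1,1)}$ a.e.\ in $(-2,2)$, which is absurd.
\end{proof}

\section{Perimeter and heat content in $\Om$}

We now turn to sets. The upper bound for the heat content comes from the representation \eqref{rep}. For the lower bound we apply the Modica--Mortola argument \cite{Mod} to the resolvent, and we return to the semigroup by a Tauberian theorem.

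\begin{theorem}\label{ledoux}
Assume Hypotheses $\ref{hw}$. Suppose that $\Om$ is convex or that Hypotheses $\ref{hd}$ hold. Then for every Borel set $E\subseteq X$,
\[
\lim_{t\to0^+}\frac1{\sqrt t}\,\|T_\Om(t)\chi_E-\chi_E\|_{L^1(\Om,\nu)}=\frac2{\sqrt\pi}\,P_\nu(E,\Om)\quad\text{in }[0,\infty].
\]
\end{theorem}

\begin{proof}
Put $u=\chi_E$, $P=P_\nu(E,\Om)$ and $m(t)=\|u_t-u\|_{L^1(\Om,\nu)}$. Since $0\le u_t\le1$ and $\int u_t\,d\nu=\int u\,d\nu$, we have $m(t)=2\int_\Om(u-u_t)u\,d\nu$. By the spectral theorem, $m$ is bounded, nondecreasing and concave, with $m(0)=0$. Let
\[
\widetilde m(\lambda)=\lambda\int_0^\infty e^{-\lambda t}m(t)\,dt .
\]

{\bf Step 1.} We show that, if $P<\infty$,
\begin{equation}\label{upper}
\limsup_{t\to0^+}\frac{m(t)}{\sqrt t}\le\frac{2P}{\sqrt\pi}.
\end{equation}
If $\Om$ is convex, \eqref{rep} gives $w(u_t-u)=(S(t)-{\rm Id})(wu)+I_tF$, where $F(s)\to uDw$ in $L^1$ as $s\to0^+$. Thus $\|I_tF\|_1=o(\sqrt t)$ by \eqref{I1} and Lemma \ref{maxreg}. Proposition \ref{gaussBV}(iii) with $\Xi=-uDw$ gives \eqref{upper}.

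Under Hypotheses \ref{hd}, take $\eps,g,f,\Xi$ as in the proof of Theorem \ref{main}(ii). By \eqref{smooth}, \eqref{b2}, Proposition \ref{gaussBV}(iii) and \eqref{cutvar},
\[
\frac{m(t)}{\sqrt t}\le\frac{\|(S(t)-{\rm Id})(\eta_\delta wf)\|_1}{\sqrt t}+CN_\delta(f)+o(1)\le\frac{2P}{\sqrt\pi}+C\eps+o(1).
\]
Since $\eps$ is arbitrary, \eqref{upper} follows again.

{\bf Step 2.} We show that, whether or not $P$ is finite,
\begin{equation}\label{lower}
\liminf_{\lambda\to\infty}\sqrt\lambda\,\widetilde m(\lambda)\ge P .
\end{equation}
Let $z=\lambda(\lambda-L_\Om)^{-1}u$. Then $0\le z\le1$ and $\int|Dz|^2d\nu=\lambda\int(u-z)z\,d\nu$. Therefore
\begin{align*}
\frac\lambda2\,\widetilde m(\lambda)=\lambda\int_\Om(u-z)u\,d\nu&=\int_\Om\big(|Dz|^2+\lambda(u-z)^2\big)d\nu\\
&\ge2\sqrt\lambda\int_\Om\min\{z,1-z\}\,|Dz|\,d\nu .
\end{align*}
Let $\Theta(s)=4\int_0^s\min\{\sigma,1-\sigma\}d\sigma$. The last inequality says that $\sqrt\lambda\,\widetilde m(\lambda)\ge\int_\Om|D\Theta(z)|d\nu$. Since $\Theta(0)=0$ and $\Theta(1)=1$, we have $\Theta(z)\to u$ in $L^p(\Om,\nu)$ as $\lambda\to\infty$. Lower semicontinuity gives \eqref{lower}.

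{\bf Step 3.} Monotonicity and concavity give $m(s)\le m(t)\max\{1,s/t\}$, so $\widetilde m(1/t)\le2m(t)$. If $P=\infty$, the theorem therefore follows from \eqref{lower}. If $P=0$, it follows from \eqref{upper}.

Let $0<P<\infty$. By \eqref{upper}, the boundedness of $m$ and the identity $\Gamma(3/2)=\sqrt\pi/2$, we have $\limsup_{\lambda\to\infty}\sqrt\lambda\,\widetilde m(\lambda)\le P$. Together with \eqref{lower} this gives
\[
\int_0^\infty e^{-\lambda t}dm(t)=\widetilde m(\lambda)\sim P\lambda^{-1/2}\qquad\text{as }\lambda\to\infty .
\]
Since $m$ is nondecreasing, Karamata's Tauberian theorem \cite[Section XIII.5]{Fel} yields $m(t)\sim P\sqrt t/\Gamma(3/2)$ as $t\to0^+$. This is the assertion.
\end{proof}

\begin{remark}
Step 2 and the inequality $\widetilde m(1/t)\le2m(t)$ use only Hypotheses \ref{hw}. So on every open set, $\liminf_{t\to0^+}t^{-1/2}\|T_\Om(t)\chi_E-\chi_E\|_{L^1(\Om,\nu)}<\infty$ implies that $E$ has finite perimeter in $\Om$.
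\end{remark}

\end{document}
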